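\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\Lw}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\rk}{\operatorname{qr}}
\newcommand{\EFD}{\mathrm{EFD}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}

\title{AF-algebras without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
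We give a short proof of a theorem of De Bondt, Vaccaro, Veli\v{c}kovi\'c and Vignati: for unital AF-algebras $A$ and $B$ and $\alpha<\omega_1$, the relation $K_0(A)\equiv_{\omega\cdot\alpha}K_0(B)$ implies $A\equiv_\alpha B$. The proof has no games and no back-and-forth argument. For each infinitary sentence $\phi$ about \cstar-algebras and each real $r$, we write down a sentence about ordered groups, of quantifier rank at most $\omega\cdot\rk(\phi)$, which holds in $K_0(A)$ exactly when $\phi^A>r$. The only input from $K$-theory is the continuity of $K_0$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show how to read the infinitary theory of a unital AF-algebra directly from its $K_0$-group.

The logic $\Lw$ adds countable conjunctions and disjunctions to first order logic, and it has a counterpart for metric structures such as \cstar-algebras (\cite{BYI,BDNT}). In both settings a formula $\phi$ has a quantifier rank $\rk(\phi)<\omega_1$, and $M\equiv_\alpha N$ means that no sentence of rank at most $\alpha$ tells $M$ and $N$ apart.

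Elliott proved in \cite{Elliott} that a separable unital AF-algebra is determined by its ordered $K_0$-group together with the class of the unit. Correspondences between fragments of the first order theories of the algebra and of the group were studied by Scowcroft in \cite{Scowcroft}. For infinitary logic, De Bondt, Vaccaro, Veli\v{c}kovi\'c and Vignati obtained the following refinement of Elliott's theorem, which is the main result of \cite{DVVV}.

\begin{theoremi}[Corollary~\ref{cor:main}]\label{thm:A}
If $A$ and $B$ are unital AF-algebras and $\alpha<\omega_1$, then
\[
(K_0(A),K_0(A)_+,[1_A])\equiv_{\omega\cdot\alpha}(K_0(B),K_0(B)_+,[1_B])\ \Rightarrow\ A\equiv_\alpha B.
\]
\end{theoremi}

The proof in \cite{DVVV} has three stages. The hypothesis is first converted into a winning strategy for a dynamic Ehrenfeucht-Fra\"iss\'e game on the groups. That strategy is then transferred to a new game on the algebras by running Elliott's intertwining argument, where each round calls on a factorization lemma, an existence lemma and a uniqueness lemma (\cite[Lemmas~7.3.2 and~7.3.3]{RLL}). Finally, a strategy for the new game is shown to imply $A\equiv_\alpha B$. More recently, Pi, Szachniewicz and Tartarotti \cite{PST} proved an analogue of Theorem~\ref{thm:A} for all classifiable \cstar-algebras. Their argument applies descriptive set theory to the classification theorem, and gives no explicit bound on the rank.

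We replace the three stages by one induction on formulas, which involves a single algebra at a time. It proves the following statement, from which Theorem~\ref{thm:A} is immediate.

\begin{theoremi}[Corollary~\ref{cor:main}]\label{thm:B}
For every $\Lw$-sentence $\phi$ in the language of unital \cstar-algebras and every $r\in\mathbb R$ there is an $\Lw$-sentence $\Theta$ in the language of unital ordered groups, with $\rk(\Theta)\le\omega\cdot\rk(\phi)$, such that for every unital AF-algebra $A$
\[
\phi^A>r\iff (K_0(A),K_0(A)_+,[1_A])\models\Theta.
\]
\end{theoremi}

The idea is already visible when $\phi=\sup_y\psi(y)$ with $\psi$ quantifier-free. In this case $\phi^A>r$ if and only if $A$ contains a unital copy of some $F=M_{n_1}\oplus\dots\oplus M_{n_m}$ with $\phi^F>r$. Containing such a copy means that the equation $[1_A]=n_1z_1+\dots+n_mz_m$ has a solution in nonzero positive elements of $K_0(A)$. So $\Theta$ is a countable disjunction of existential sentences, and has rank at most $\omega$. In general, each further quantifier adds one level to a finite Bratteli diagram, and asks for a positive solution of the linear system attached to that level. The whole construction is the formula \eqref{eq:main}.

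The one fact about algebras that we need is Lemma~\ref{lem:ext}. Its content is classical, being a relative form of the existence and uniqueness lemmas behind \cite{Bratteli} and \cite{Elliott}. We prove it directly, by cutting projections and multiplying partial isometries. The description of finite-dimensional algebras by paths is also standard (see \cite[Chapter~2]{GHJ}), and the idea of paying for one element of the algebra with finitely many elements of the group comes from \cite{DVVV}. A translation of formulas in the opposite direction, from $K_0(A)$ to $A\otimes\mathcal K$, appears in \cite[\S 4]{DVVV}, and Theorem~\ref{thm:B} is in the spirit of the Pull-back Theorem of Knight, Miller and Vanden Boom \cite{KMV}. To our knowledge, Theorem~\ref{thm:B} and the resulting proof of Theorem~\ref{thm:A} are new.

In \S\ref{S.prelim} we fix the notation, and in \S\ref{S.main} we prove Theorems~\ref{thm:A} and~\ref{thm:B}. In \S\ref{S.games}, which is not needed for these theorems, we check that Lemma~\ref{lem:ext} also yields the transfer of strategies of \cite{DVVV}.

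\section{Preliminaries}\label{S.prelim}

Our conventions agree with those of \cite{DVVV}. For background see \cite{Vaananen} on discrete infinitary logic, \cite{BDNT,Muenster} on continuous logic, and \cite{RLL} on $K$-theory.

\subsection{Model Theory: the Discrete Setting}
We regard $K_0(A)$ as a structure in the language $\{+,\le,u\}$, with the order given by $K_0(A)_+$ and with $u$ interpreted as $[1_A]$. Formulas are built from atomic ones by negation, quantifiers, and countable conjunctions and disjunctions in finitely many free variables. The empty disjunction is false. Atomic formulas have rank $0$, a quantifier adds $1$ to the rank, and a connective takes the supremum of the ranks of its arguments. We write $z>0$ for the quantifier-free formula $z\le z+z\wedge z\ne z+z$.

\subsection{Model Theory: the Continuous Setting}
In a formula about unital \cstar-algebras each variable ranges over a closed ball centered at $0$, and we only substitute elements of that ball for it. The atomic formulas are $\norm{P(\bar x)}$, where $P$ is a $^*$-polynomial. The other formulas are obtained by applying continuous functions $\mathbb R^m\to\mathbb R$, the quantifiers $\sup_y$ and $\inf_y$, and suprema and infima of countable families with a common bound and a common modulus of continuity. Rank is computed as in the discrete case. The interpretation $\phi^A$ of a formula is a bounded continuous function, and $A\equiv_\alpha B$ means that $\phi^A=\phi^B$ for all sentences $\phi$ of rank at most $\alpha$.

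\subsection{AF-algebras and $K_0$}
A unital AF-algebra $A$ is the closure of the union $A_\infty$ of an increasing sequence of finite-dimensional \cstar-subalgebras $A_n$ containing $1_A\neq0$. We fix such a sequence for each $A$. Projections $p,q\in A_n$ are \emph{equivalent in $A_n$} if $p=w^*w$ and $q=ww^*$ for some $w\in A_n$. We use two standard facts.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The algebra $A_n$ is a direct sum of matrix algebras, say $m$ of them. Its ordered $K_0$-group is $(\mathbb Z^m,\mathbb N^m)$, and the class of a projection is its vector of ranks. Hence projections with the same class are equivalent in $A_n$, and a projection of class $g_1+\dots+g_l$, with all $g_i\ge0$, is a sum of orthogonal projections of classes $g_1,\dots,g_l$.
\item\label{K2} (Continuity of $K_0$, \cite[Theorem~6.3.2]{RLL}.) Every positive element of $K_0(A)$ is the image of a positive element of some $K_0(A_n)$. An element of $K_0(A_n)$ that vanishes in $K_0(A)$ already vanishes in $K_0(A_{n'})$ for some $n'\ge n$.
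\end{enumerate}
In particular, $[p]>0$ in $K_0(A)$ for every nonzero projection $p\in A_\infty$.

\subsection{Finite Bratteli Diagrams}
A \emph{diagram} $D$ is a finite directed graph, possibly with multiple edges, whose vertices are divided into levels $V_0,\dots,V_d$, where $V_0$ consists of a single root. Each edge $e$ goes from a vertex $s(e)$ to a vertex $t(e)$ on the next level. Every vertex outside $V_d$ emits an edge, and every vertex outside $V_0$ receives one. We label vertices and edges by natural numbers, so there are only countably many diagrams.

The vertices in $V_d$ are the \emph{ends} of $D$. A \emph{path} $\mu$ always runs from the root to an end, denoted $t(\mu)$. Among the complex matrices indexed by paths, let $F_D$ be the \cstar-algebra spanned by the matrix units $E_{\mu,\nu}$ with $t(\mu)=t(\nu)$. It has one simple summand for each end.

An \emph{extension} of $D$ is a diagram $D'$ obtained by adding one level. From now on $e$ ranges over the new edges. The paths of $D'$ are the $\mu e$, with $\mu$ a path of $D$ and $s(e)=t(\mu)$, and we regard $F_D$ as a unital subalgebra of $F_{D'}$ through
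\begin{equation}\label{eq:incl}
E_{\mu,\nu}=\sum_{s(e)=t(\mu)}E_{\mu e,\nu e}.
\end{equation}

\begin{definition}
An \emph{embedding} is a unital injective (hence isometric) $^*$-homomorphism $\pi\colon F_D\to A_\infty$. Its \emph{class} $[\pi]$ is the tuple in $K_0(A)$, indexed by the ends of $D$, whose entry at $k$ is $[\pi(E_{\mu,\mu})]$ for any path $\mu$ ending at $k$.
\end{definition}

Attach a variable $z_k$ to each vertex $k$, and let $\bar z$ and $\bar z'$ list the variables of the ends of $D$ and of $D'$. The new level is described by the quantifier-free formula
\[
\rho_{D'}(\bar z,\bar z'):=\bigwedge_{j\text{ end of }D'}z_j>0\ \ \wedge\ \bigwedge_{k\text{ end of }D}\Big(z_k=\sum_{s(e)=k}z_{t(e)}\Big).
\]

\section{From $K_0$-Groups to AF-algebras}\label{S.main}

We first show that $K_0(A)$ detects the ways in which an embedding can be extended, and then use this to translate formulas.

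\subsection{Extending Embeddings}

\begin{lemma}\label{lem:ext}
Let $A$ be a unital AF-algebra and $\pi\colon F_D\to A_\infty$ an embedding.
\begin{enumerate}[label=(\roman*)]
\item\label{ext1} Let $D'$ be an extension of $D$ and $\bar h$ a tuple in $K_0(A)$ indexed by its ends. Then $\pi$ extends to an embedding of $F_{D'}$ of class $\bar h$ if and only if $K_0(A)\models\rho_{D'}([\pi],\bar h)$.
\item\label{ext2} For every $c\in A_\infty$ there is an extension $D'$ of $D$ such that $\pi$ extends to an embedding of $F_{D'}$ whose range contains $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each end $k$ of $D$ fix a path $\mu_k$ ending at $k$. Put $p_k=\pi(E_{\mu_k,\mu_k})$ and, if $t(\mu)=k$, put $v_\mu=\pi(E_{\mu,\mu_k})$. Then $v_\mu^*v_\mu=p_{t(\mu)}$ and $\pi(E_{\mu,\nu})=v_\mu v_\nu^*$.

Both parts use the same construction. Suppose that $\pi(F_D)\subseteq A_n$, that $D'$ is an extension of $D$, and that we have cut each $p_k$ into nonzero orthogonal projections $q_e\in A_n$ so that
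\begin{equation}\label{eq:cut}
p_k=\sum_{s(e)=k}q_e,\quad\text{and edges with the same target have $q_e$'s equivalent in $A_n$.}
\end{equation}
For each new vertex $j$ let $p'_j$ be one of the $q_e$ with $t(e)=j$. Choose $w_e\in A_n$ with $w_e^*w_e=p'_{t(e)}$ and $w_ew_e^*=q_e$, and set $v'_{\mu e}=v_\mu w_e$. Whenever $t(\mu)=t(\nu)=s(e)=k$ we have
\[
(v'_{\mu e})^*v'_{\mu e}=w_e^*p_kw_e=p'_{t(e)},\qquad
\sum_{s(f)=k}v'_{\mu f}(v'_{\nu f})^*=v_\mu p_kv_\nu^*=\pi(E_{\mu,\nu}).
\]
By the first identity, the $v'_{\mu e}$ are nonzero partial isometries whose initial projections depend only on $t(e)$. By the second, with $\mu=\nu$, their range projections add up to $1_A$, and so are orthogonal. Thus
\[
\pi'(E_{\kappa,\lambda}):=v'_\kappa(v'_\lambda)^*\qquad(\kappa,\lambda\text{ paths of $D'$ with the same end})
\]
defines an embedding of $F_{D'}$ of class $([p'_j])_j$. It extends $\pi$, by the second identity and \eqref{eq:incl}.

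\ref{ext1} Necessity follows from \eqref{eq:incl}, since nonzero projections have class $>0$. Conversely, assume $\rho_{D'}([\pi],\bar h)$. By \ref{K2} there is $n$ such that $\pi(F_D)\subseteq A_n$, each $h_j$ is the image of some $g_j>0$ in $K_0(A_n)$, and the equations $[p_k]=\sum_{s(e)=k}g_{t(e)}$ hold in $K_0(A_n)$. By \ref{K1} we get \eqref{eq:cut} with $q_e$ of class $g_{t(e)}$. Then $[\pi']=\bar h$.

\ref{ext2} Take $n$ such that $A_n$ contains $c$ and $\pi(F_D)$, and cut each $p_k$ into minimal projections of $A_n$. Form $D'$ by adding a vertex for each equivalence class in $A_n$ of these pieces and, for each piece $q$ of $p_k$, an edge $e$ from $k$ to the class of $q$. With $q_e=q$ we have \eqref{eq:cut}. The $p'_j$ are now inequivalent minimal projections of $A_n$. Hence $(v'_\kappa)^*c\,v'_\lambda\in p'_{t(\kappa)}A_np'_{t(\lambda)}$ is a scalar multiple of $p'_{t(\kappa)}$ if $t(\kappa)=t(\lambda)$, and is $0$ otherwise. It follows that
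\[
c=\sum_{\kappa,\lambda}v'_\kappa\big((v'_\kappa)^*c\,v'_\lambda\big)(v'_\lambda)^*\in\pi'(F_{D'}).\qedhere
\]
\end{proof}

\subsection{A Translation of Formulas}

\begin{theorem}\label{thm:translation}
Let $\phi(\bar x)$ be an $\Lw$-formula in the language of unital \cstar-algebras, $D$ a diagram, $\bar a$ a tuple in $F_D$, and $r\in\mathbb R$. There is an $\Lw$-formula $\Theta^D_{\phi(\bar a)>r}(\bar z)$ in the language $\{+,\le,u\}$, of rank at most $\omega\cdot\rk(\phi)$, such that for every unital AF-algebra $A$ and every embedding $\pi\colon F_D\to A_\infty$
\[
\phi^A(\pi(\bar a))>r\iff K_0(A)\models\Theta^D_{\phi(\bar a)>r}([\pi]).
\]
\end{theorem}

\begin{proof}
We argue by induction on the construction of $\phi$, for all $D$, $\bar a$ and $r$ at once.

\textbf{Atomic formulas.} The number $\norm{P(\pi(\bar a))}=\norm{P(\bar a)}$ depends neither on $A$ nor on $\pi$, so either $u=u$ or its negation works.

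\textbf{Connectives.} If $\phi=f(\phi_1,\dots,\phi_m)$, write the open set $\{f>r\}$ as a countable union of boxes $\prod_i(l_i,r_i]$ and take the disjunction, over these boxes, of
\[
\bigwedge_{i\le m}\big(\Theta^D_{\phi_i(\bar a)>l_i}\wedge\neg\Theta^D_{\phi_i(\bar a)>r_i}\big).
\]
If $\phi=\sup_i\phi_i$, take $\bigvee_i\Theta^D_{\phi_i(\bar a)>r}$. Neither step raises the rank. In particular the statement passes from a formula to its negative, so infima, both countable and over a variable, reduce to suprema.

\textbf{Quantifiers.} Let $\phi(\bar x)=\sup_{\norm y\le R}\psi(\bar x,y)$. For each extension $D'$ of $D$ fix a countable dense subset $Q_{D'}$ of the $R$-ball of $F_{D'}$, and define
\begin{equation}\label{eq:main}
\Theta^D_{\phi(\bar a)>r}(\bar z):=\bigvee_{D'}\ \bigvee_{b\in Q_{D'}}\exists\bar z'\Big(\rho_{D'}(\bar z,\bar z')\wedge\Theta^{D'}_{\psi(\bar a,b)>r}(\bar z')\Big).
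\end{equation}
The disjunction is countable and each tuple $\bar z'$ is finite, so this is an $\Lw$-formula of rank at most $\omega\cdot\rk(\psi)+\omega=\omega\cdot\rk(\phi)$.

By Lemma~\ref{lem:ext}\ref{ext1} and the inductive hypothesis, $[\pi]$ satisfies \eqref{eq:main} if and only if
\[
\psi^A(\pi(\bar a),\pi'(b))>r
\]
for some $D'$, some $b\in Q_{D'}$ and some embedding $\pi'$ of $F_{D'}$ extending $\pi$. By Lemma~\ref{lem:ext}\ref{ext2}, the elements $\pi'(b)$ arising in this way form a dense subset of the $R$-ball of $A_\infty$, and hence of the $R$-ball of $A$. Since $\psi^A$ is continuous, the condition is equivalent to $\phi^A(\pi(\bar a))>r$.
\end{proof}

\begin{corollary}\label{cor:main}
Theorems~\ref{thm:A} and~\ref{thm:B} hold.
\end{corollary}

\begin{proof}
Let $D$ consist of the root alone. Then $F_D=\mathbb C$, and its only embedding has class $[1_A]$. For a sentence $\phi$, the sentence $\Theta:=\Theta^D_{\phi>r}(u)$ is therefore as required by Theorem~\ref{thm:B}.

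If $K_0(A)\equiv_{\omega\cdot\alpha}K_0(B)$ and $\rk(\phi)\le\alpha$, the two groups agree on $\Theta^D_{\phi>r}(u)$ for every $r$. So $\phi^A>r$ if and only if $\phi^B>r$, for every $r$, that is, $\phi^A=\phi^B$.
\end{proof}

\section{From Embeddings to Strategies}\label{S.games}

The transfer of strategies \cite[Theorem~3.1]{DVVV} is used in that paper for more than Theorem~\ref{thm:A}, so we record that it too follows from Lemma~\ref{lem:ext}.

Both games involved have an ordinal clock, which starts at the subscript of the game. Player~I lowers it in each round, and play stops when it reaches $0$. In a round of $\EFD_\alpha(G,H)$, Player~I picks an element of one group and Player~II an element of the other. Player~II wins if the two resulting tuples satisfy the same atomic formulas. In a round of $\PI_\alpha(A,B)$, Player~I picks $\varepsilon>0$ and an element $c$ of one algebra, and Player~II picks a pair in $A\times B$ whose corresponding coordinate is at distance less than $\varepsilon$ from $c$. Player~II wins if these pairs induce an isomorphism between the unital \cstar-algebras generated on the two sides.

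\begin{proposition}
Let $A$ and $B$ be unital AF-algebras and $\alpha<\omega_1$. If Player~II has a winning strategy for $\EFD_{\omega\cdot\alpha}(K_0(A),K_0(B))$, then Player~II has one for $\PI_\alpha(A,B)$.
\end{proposition}

\begin{proof}
Player~II maintains embeddings $\pi\colon F_D\to A_\infty$ and $\sigma\colon F_D\to B_\infty$, starting from the root, such that every answer given so far has the form $(\pi(a),\sigma(a))$. Player~II also follows the winning strategy in an auxiliary match on the groups. Its clock is $\omega\cdot\beta$ when the main clock is $\beta$, and it pairs the entries of $[\pi]$ with those of $[\sigma]$ (at the start, both are the constant $u$).

Suppose that Player~I lowers the clock to $\gamma<\beta$ and picks $\varepsilon$ and $c\in A$; the case $c\in B$ is symmetric. Lemma~\ref{lem:ext}\ref{ext2} gives an extension $\pi'\colon F_{D'}\to A_\infty$ of $\pi$ and $b\in F_{D'}$ with $\norm{\pi'(b)-c}<\varepsilon$. Play the $m$ entries of $[\pi']$ in the auxiliary match with clock values $\omega\cdot\gamma+m-1,\dots,\omega\cdot\gamma$, and let $\bar h$ be the replies. A winning strategy preserves quantifier-free formulas at every stage, so $K_0(B)\models\rho_{D'}([\sigma],\bar h)$. By Lemma~\ref{lem:ext}\ref{ext1}, $\sigma$ extends to an embedding $\sigma'$ of $F_{D'}$ of class $\bar h$. Player~II answers $(\pi'(b),\sigma'(b))$ and continues with $\pi'$ and $\sigma'$. When play stops, $\sigma\circ\pi^{-1}$ restricts to the required isomorphism.
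\end{proof}

\end{document}
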